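\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Learning with tree tensor networks when the tree is unknown:\\ an oracle inequality in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree tensor network approximates a function of many variables efficiently only if its dimension tree suits the function. Penalized empirical risk minimization adapts to the tree, but it explores exponentially many models. We prove that one can compete with all trees at once in quasi-polynomial time. Given noisy point evaluations of an arbitrary function $f^\star:\{0,1\}^d\to[-1,1]$, a rank $r$ and a precision $\varepsilon$, our algorithm performs $\exp(\mathrm{polylog}(dr/\varepsilon))$ operations. It returns a predictor whose $L^2$ error is at most $\varepsilon$ plus $d$ times the distance from $f^\star$ to the networks of rank $r$ over all trees. No spectral gap, genericity or identifiability is assumed, and $r$ may be polynomial in $d$. The predictor is not a tensor network. It is built recursively from pairs of large groups of variables between which the function has low approximate rank once the other variables are fixed. These groups are found by means of a new entropy inequality, which turns a large rank into a distribution on pairs of variables that no cut of small rank separates often. The result extends to polynomial features. It also shows that polynomial-size ordered binary decision diagrams, in an unknown variable order, can be learned from membership queries under the uniform distribution in quasi-polynomial time.
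\end{abstract}

\section{Introduction}

A basic task of statistical learning is to recover a function $f^\star$ of $d$ variables from noisy evaluations, the quality of a predictor $\hat f$ being measured by its excess least-squares risk $\|\hat f-f^\star\|^2$. When $d$ is large, this is possible only with model classes that reflect some structure of $f^\star$. That structure is rarely known in advance. One therefore asks for an oracle inequality, that is, for a single estimator that performs almost as well as the best model in a collection.

We consider tree tensor networks \cite{Hackbusch}. Such a model is specified by a tree $T$ of nested groups of variables and by bounds on the ranks across these groups. The tree is decisive. For instance, $(-1)^{x_1x_2+\dots+x_{d-1}x_d}$ has ranks at most $2$ on a tree that keeps the pairs together, and rank $2^{d/2}$ across the split into odd and even variables.

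Michel and Nouy \cite{MN} showed that adapting to the tree costs little in terms of samples: a penalized empirical risk minimizer satisfies an oracle inequality over all trees, ranks and sparsity patterns. Their estimator requires solving exponentially many nonconvex problems, and in practice they replace this search by a heuristic. This leaves the question whether an oracle inequality over all trees can be achieved efficiently. From independent samples this is not expected even for rank one, since parities have rank one and the problem then contains learning parity with noise \cite{BKW}. We therefore let the algorithm choose its evaluation points, as in cross approximation and active learning \cite{OT,Nouy,HNP}.

Our main result (Theorem~\ref{th:main}) is an algorithm which, for every $f^\star:\{0,1\}^d\to[-1,1]$, performs $\exp(\mathrm{polylog}(dr/\varepsilon))$ operations and returns $\hat f$ with
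\[
\big(\E\|\hat f-f^\star\|^2\big)^{1/2}\le d\,\inf_{T}\ \inf\big\{\|f^\star-h\|:\ \rank_\alpha(h)\le r\text{ for all }\alpha\in T\big\}+\varepsilon .
\]
The norm is that of $L^2$ for the uniform measure, and $T$ ranges over all binary dimension trees. Boundedness is the only assumption on $f^\star$. For comparison, the hierarchical singular value decomposition has the factor $\sqrt{2d-3}$, for a known tree and with access to the whole tensor \cite{Grasedyck}.

Earlier guarantees require either the tree or some nondegeneracy. For a known order of the variables, tensor trains can be learned exactly from membership and equivalence queries \cite{BBBKV}. On a known network, quantum states can be learned agnostically from copies \cite{CMS,CC}. The practical methods for choosing a tree \cite{BG,GNC,HNP,BO} have no guarantee of this kind. Cohen \cite{Cohen} recovers the tree of an exact network state from copies, under a known gap across every wrong merge. For polynomials given by a black box, an order of small width can be found in generic cases, while finding the best one is NP-hard \cite{BDGT,RS}. Bogdanov and Wang \cite{BW} learn hidden partitions across which a function is nearly additive. We know of no published quasi-polynomial $L^2$ guarantee for an unknown tree without a nondegeneracy assumption, even when $f^\star$ is exactly a network.

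Baba and Owhadi \cite{BO} prove that finding a tree of nearly optimal storage is NP-hard and can require the spectra of exponentially many cuts. We avoid these obstacles by never looking for a tree, or even for a cut. We look for two disjoint groups $A,B$, each containing a tenth of the variables, such that $f^\star$ has low approximate rank between $A$ and $B$ \emph{once the remaining variables are fixed}. Then $f^\star$ is determined by restrictions in which $A$ or $B$ is frozen, and these are learned recursively.

The difficulty is to find $A$ and $B$. Suppose a candidate pair fails. We show how to compute from it a distribution on pairs of variables $(u,v)\in A\times B$ that \emph{every} cut of small rank separates with probability $o(1/\log d)$. This is a linear constraint on the unknown cut, and polynomially many such constraints lead to a good pair. The last step follows the metric approach to graph separators of Leighton and Rao \cite{LR}, run as an iteration in the spirit of \cite{KRV}. The use of a submodular function to find decompositions goes back to Oum and Seymour \cite{OS}. Here that role is played by the von Neumann entropy, which we can estimate only when it is small. The main new ingredients are Propositions~\ref{prop:pairs} and~\ref{prop:filter}. The first uses the optimal angle of analyticity of diffusion semigroups, due to Liskevich and Perelmuter \cite{LP} and, for noncommutative spaces, to Kriegler \cite{Kriegler}.

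The paper is organized as follows. Section~\ref{sec:ttn} defines the model classes and the conditional rank criterion. Section~\ref{sec:entropy} gives the entropy estimates, and Section~\ref{sec:select} uses them to select the two groups. Section~\ref{sec:oracle} proves the oracle inequality. Section~\ref{sec:classes} applies it to several model classes, and Section~\ref{sec:practical} states its limitations. The longer proofs are in the appendices.

\section{Tree tensor networks and conditional ranks}\label{sec:ttn}

\subsection{Tree-based ranks}

For $V\subset\{1,\dots,d\}$, we equip $\X_V=\{0,1\}^V$ with the uniform probability and write $\|\cdot\|$ for the $L^2$ norm. For disjoint $A,B$, a real function $M$ on $\X_A\times\X_B$ is identified with an integral operator from $L^2(\X_B)$ to $L^2(\X_A)$. Its squared singular values $\lambda_1(M)\ge\lambda_2(M)\ge\dots$ sum to $\|M\|^2$. For $h$ on $\X_V$ and $\alpha\subset V$, we denote by $\rank_\alpha(h)$ the rank of $h$ as a function on $\X_\alpha\times\X_{V\setminus\alpha}$.

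A binary dimension tree over $V$ has root $V$ and singletons as leaves, and each interior node is the disjoint union of its two children. We let
\[
\Mc_r(V)=\{h:\text{ some binary dimension tree $T$ over $V$ has }\rank_\alpha(h)\le r\text{ for all }\alpha\in T\}.
\]
We use only the following two properties of this class.

\begin{lemma}\label{lem:tree}
Let $h\in\Mc_r(V)$ and $n=|V|\ge2$. Fixing the variables outside a nonempty set $V'\subset V$ gives an element of $\Mc_r(V')$. Moreover, $\rank_\alpha(h)\le r$ for some $\alpha$ with $n/3\le|\alpha|\le2n/3$.
\end{lemma}
\begin{proof}
The nonempty sets $\alpha\cap V'$, $\alpha\in T$, form a tree over $V'$, and a submatrix has no larger rank. For the second claim, descend from the root to the larger child until the size is at most $2n/3$.
\end{proof}

\subsection{Conditional ranks}

Let $f$ be a function on $\X_V$, let $A,B\subset V$ be disjoint, and let $S=V\setminus(A\cup B)$. For $z\in\X_S$, write $f_z$ for the function on $\X_A\times\X_B$ obtained by fixing $x_S=z$. For $\tau>0$ we define
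\begin{equation}\label{eq:rho}
\varrho_\tau(A,B)=\E_z\sum_k\min\{\lambda_k(f_z),\tau\}=\E_z\min_Q\big\{\|f_z-f_zQ\|^2+\tau\rank Q\big\},
\end{equation}
where $Q$ ranges over orthogonal projections of $L^2(\X_B)$. This is a truncation error penalized by the rank. Clearly $\varrho_\tau(\emptyset,B)\le\tau$.

\begin{lemma}\label{lem:double}
For $u\in S$, $\varrho_\tau(A\cup\{u\},B)\le\varrho_{2\tau}(A,B)$.
\end{lemma}
\begin{proof}
Fix the variables in $S\setminus\{u\}$. Let $Q_0,Q_1$ be optimal for the penalty $2\tau$ when $x_u=0,1$. In \eqref{eq:rho}, use the projection onto the sum of their ranges.
\end{proof}

\subsection{Parameters and cost}

An evaluation at $x$ returns a random variable with mean $f^\star(x)$ and variance at most $\sigma^2$, independently of other evaluations. Given $r\ge1$ and $0<\varepsilon<1$, we set
\[
\ell=\ell_0+\lceil\log(dr(1+\sigma)/\varepsilon)\rceil,\qquad \Lambda=\ell^{24},\qquad \tau=e^{-2\Lambda},\qquad\eta=e^{-2\ell}.
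\]
The letter $C$ denotes absolute constants that do not depend on $\ell_0$, and $\ell_0$ is a sufficiently large absolute integer. In particular $d,r\le e^\ell$. The cost of an algorithm counts evaluations, random draws and elementary operations on real numbers. Eigendecompositions and projections onto explicit polytopes are counted at polynomial cost. Until the proof of Theorem~\ref{th:main}, $f$ takes values in $[-1,1]$ and is evaluated without noise.

\section{Entropy estimates}\label{sec:entropy}

For weights $w\ge0$ on $A\times B$, we write $|w|$ for their sum, and $w(\partial\alpha)$ for the total weight of the pairs with exactly one element in $\alpha$. We want weights with $w(\partial\alpha)\ll|w|$ for every cut $\alpha$ of small rank.

\subsection{Weights associated with a tensor}

A state is a positive semidefinite matrix of trace one on a tensor product of copies of $\mathbb C^2$, one for each variable. Its entropy is $H(\rho)=-\Tr\rho\log\rho$, and $D(\rho\|\rho')=\Tr\rho(\log\rho-\log\rho')$ is the relative entropy. We use the following standard facts \cite{Wilde}.
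\begin{itemize}
\item $D$ does not increase when a channel (a completely positive, trace-preserving map) is applied to both arguments.
\item $0\le H(\sum p_i\rho_i)-\sum p_iH(\rho_i)\le-\sum p_i\log p_i$ for every mixture.
\item $|H(\rho)-H(\rho_{\alpha^c})|\le H(\rho_\alpha)$, where $\rho_\alpha$ and $\rho_{\alpha^c}$ are complementary marginals.
\end{itemize}
Let $\Fc_u$ and $\mathcal Z_u$ be the conjugations by the bit flip and by $\mathrm{diag}(1,-1)$ on the variable $u$. A \emph{Pauli channel} is a convex combination of products of such maps. Pauli channels are self-adjoint and commute with each other.

\begin{lemma}\label{lem:pauli}
Let $\Nc,\Psi$ be Pauli channels and $\rho$ a state. Then
\begin{equation}\label{eq:gain}
0\le H(\Nc\Psi\rho)-H(\Psi\rho)\le H(\Nc\rho)-H(\rho).
\end{equation}
If $\rho$ is invertible, then $D(\rho\|\Nc^2\rho)\le H(\Nc\rho)-H(\rho)$.
\end{lemma}
\begin{proof}
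If $\Nc=\sum p_i\mathcal U_i$ with conjugations $\mathcal U_i$, then $H(\Nc\rho)-H(\rho)=\sum p_iD(\mathcal U_i\rho\|\Nc\rho)$. Applying $\Psi$ to both arguments gives \eqref{eq:gain}. The last claim, from \cite{BDW}, follows from the operator concavity of the logarithm, which gives $\log\Nc^2\rho\succeq\Nc\log\Nc\rho$.
\end{proof}

Let $\varphi$ be a function on $\X_A\times\X_B$ with $\|\varphi\|=1$, identified with a rank-one state. For $\alpha\subset A\cup B$, let $H_\alpha(\varphi)$ be the entropy of its marginal on $\alpha$, that is, of its squared singular values across $\alpha$. Applying $(I+\mathcal Z_u)/2$ for all $u\in A$ gives the block-diagonal state
\[
\omega=2^{-|A|}\bigoplus_{x\in\X_A}\varphi(x,\cdot)\otimes\varphi(x,\cdot).
\]
We degrade the two sides of $\omega$ in different ways. On $A$ we add noise:
\[
\Nc^u_t=\exp\big(-t(I-\Fc_u)/2\big),\qquad \Nc^U_t=\prod_{u\in U}\Nc^u_t,\qquad\omega_t=\Nc_t^A\omega .
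\]
For $t\ge0$, the channel $\Nc^u_t$ flips $x_u$ with probability $(1-e^{-t})/2$.

On $B$ we erase the variables in $m=2|B|$ steps. Let $\Ec_1,\dots,\Ec_m$ list first all the maps $(I+\mathcal Z_v)/2$ and then all the maps $(I+\Fc_v)/2$, for $v\in B$. Let $v_j$ be the variable on which $\Ec_j$ acts, and set
\[
\Pi_j=\Ec_j\cdots\Ec_1,\qquad\Pi_0=I,\qquad c_j(\rho)=H(\Pi_j\rho)-H(\Pi_{j-1}\rho).
\]
With $\Tc=\{2^k:-3\ell\le k<\ell\}$, we define
\begin{equation}\label{eq:w}
w_\varphi(u,v)=\sum_{t\in\Tc}\ \sum_{j:\,v_j=v}\big[c_j(\omega_t)-c_j(\Nc^u_t\omega_t)\big],\qquad (u,v)\in A\times B.
\end{equation}
Every bracket is nonnegative by \eqref{eq:gain}. It measures how much noise on $u$ lowers the entropy produced by erasing $v$. We extend the definition by $w_{a\varphi}=a^2w_\varphi$ for $a\ge0$.

\begin{proposition}\label{prop:pairs}
Assume $\|\varphi\|=1$, $\rank_A(\varphi)\le e^{3\Lambda}$ and $\|\varphi(x,\cdot)\|^2\le K$ for all $x\in\X_A$.
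\begin{enumerate}
\item[(i)] $H_A(\varphi)-C\ell(1+\log K)\le|w_\varphi|\le C\ell(\Lambda+\log K)$.
\item[(ii)] If $K\le e^\Lambda$ and $H_\alpha(\varphi)\le\kappa$ with $1\le\kappa\le\sqrt\Lambda$, then $w_\varphi(\partial\alpha)\le C\ell^3\sqrt\kappa\,\Lambda^{3/4}$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:pairs}. \end{proof}

The point is that the exponent $3/4$ is smaller than one. If $H_A(\varphi)$ is of order $\Lambda$, then all cuts of small entropy separate a small fraction of the weight.

\subsection{Filtering the spectrum}

Proposition~\ref{prop:pairs} needs a tensor whose entropy and logarithmic rank are both of order $\Lambda$. The part of $f$ responsible for a large $\varrho_\tau$ may have a small norm and a huge rank. We isolate a suitable piece with the filter
\[
\chi(\lambda)=\Big(\min\{\lambda/\tau,\tau/\lambda\}^{\beta}-e^{-3\ell}\Big)_+,\qquad\beta=3\ell/\Lambda,\qquad\chi(0)=0,
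\]
which is supported in $[e^{-3\Lambda},e^{-\Lambda}]$. We write $M^\chi=\chi(MM^T)M=M\chi(M^TM)$. If $|M|\le1$, then
\begin{equation}\label{eq:filterbounds}
\rank_A(M^\chi)\le e^{3\Lambda},\qquad\lambda_1(M^\chi)\le e^{-\Lambda},\qquad\|M^\chi(x,\cdot)\|\le1\ \text{ for all }x.
\end{equation}
Filtering across $A$ can greatly increase the rank across another cut. The next result shows that the entropy across that cut nevertheless stays small.

\begin{proposition}\label{prop:filter}
Let $M,N$ be functions on $\X_A\times\X_B$ with $|M|\le1$ and $\rank_\alpha(N)\le r$, and let $n\ge|A|+|B|$. If
\begin{equation}\label{eq:good}
n\big(\|M-N\|^2+\eta^3\big)\le\ell^3\|M^\chi\|^2,
\end{equation}
then $H_\alpha(M^\chi/\|M^\chi\|)\le C\ell^3$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:filter}. \end{proof}

\subsection{Weights associated with a bounded function}

Let $f$ be defined on $\X_V$ with $n=|V|$, and let $A,B\subset V$ be disjoint and nonempty. Let $A_i$ consist of the first $i$ elements of $A$. For $z\in\X_{V\setminus(A_i\cup B)}$, let $M_{i,z}$ be the corresponding restriction of $f$ to $\X_{A_i}\times\X_B$. Extending weights by zero, we define on $A\times B$
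\[
W=\sum_{i=1}^{|A|-1}\E_z\,w_{M^\chi_{i,z}}.
\]

\begin{proposition}\label{prop:W}
Let $\rank_\alpha(h)\le r$, $\gamma=\|f-h\|$ and $\varrho=\varrho_\tau(A,B)$. If $\varrho\ge(n^2\gamma^2+\eta)/100$, then
\[
|W|\ge\Lambda\varrho/8\qquad\text{and}\qquad W(\partial\alpha)\le C\ell^{-3/2}|W|.
\]
\end{proposition}
\begin{proof}
Let $\mu_{i,z}=\|M^\chi_{i,z}\|^2$. For $\lambda>\tau$ we have $\tau/\lambda\le(\tau/\lambda)^{2\beta}\le2\chi(\lambda)^2+2\eta^3$. Hence, for every $\lambda\ge0$,
\[
\min\{\lambda,2\tau\}-\min\{\lambda,\tau\}\le2\lambda\chi(\lambda)^2+2\eta^3\lambda .
\]
By Lemma~\ref{lem:double},
\[
\varrho\le\tau+\sum_{i=0}^{|A|-1}\big[\varrho_{2\tau}(A_i,B)-\varrho_\tau(A_i,B)\big]\le2\tau+2n\eta^3+2\sum_{i=1}^{|A|-1}\E\mu_{i,z}.
\]
Since $n^2\eta\le1$ and $\varrho\ge\eta/100$, this gives $\sum_i\E\mu_{i,z}\ge\varrho/3$.

Call $(i,z)$ good if \eqref{eq:good} holds for $M_{i,z}$ and the corresponding restriction of $h$, and bad otherwise. The squared distance between these two restrictions has mean $\gamma^2$. Thus the bad pairs contribute at most $n^2(\gamma^2+\eta^3)/\ell^3\le C\varrho/\ell^3$ to $\sum_i\E\mu_{i,z}$. For any pair, \eqref{eq:filterbounds} and Proposition~\ref{prop:pairs}(i) with $K=1/\mu$, where $\mu=\mu_{i,z}$, bound the total weight by
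\[
C\ell\mu(\Lambda+\log(1/\mu))\le C\ell(\Lambda\mu+e^{-\Lambda}).
\]
So the bad pairs contribute at most $C\Lambda\varrho/\ell^2$ to $|W|$.

For a good pair, $\mu\ge e^{-7\ell}$. By \eqref{eq:filterbounds}, the normalized filtered tensor satisfies $\log K\le7\ell$ and has entropy at least $\Lambda-7\ell$ across $A_i$. By Proposition~\ref{prop:filter}, its entropy across $\alpha\cap(A_i\cup B)$ is at most $C\ell^3$. Proposition~\ref{prop:pairs} shows that the total weight of the pair is at least $\Lambda\mu/2$, and that the weight separated by $\alpha$ is at most $C\ell^{9/2}\Lambda^{3/4}\mu=C\ell^{-3/2}\Lambda\mu$. Summing over good and bad pairs gives both claims.
\end{proof}

\begin{proposition}\label{prop:estimate}
At cost $e^{C\Lambda}$, one can compute $\hat\varrho$ and weights $\widehat W\ge0$ on $A\times B$ such that
\[
\E|\hat\varrho-\varrho_\tau(A,B)|+\E\sum_{u,v}|\widehat W(u,v)-W(u,v)|\le e^{-\Lambda}.
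\]
\end{proposition}
\begin{proof} See Appendix~\ref{app:estimate}. \end{proof}

\section{Selection of two groups of variables}\label{sec:select}

Let $n=|V|\ge2$. Let $\Pc$ be the polytope of pseudometrics $\delta$ on $V$ such that $\delta\le1$ and $\sum_v\delta(u,v)\ge n/3$ for every $u$. We regard it as a subset of the Euclidean space indexed by unordered pairs. If $n/3\le|\alpha|\le2n/3$, then $\Pc$ contains the indicator $\delta_\alpha$ of the pairs separated by $\alpha$. Set $\Delta=1/(66\ell)$. The next lemma is the region growing argument of \cite{LR}.

\begin{lemma}\label{lem:round}
From $\delta\in\Pc$, one can compute in polynomial time disjoint sets $A,B$ such that $\delta\ge\Delta$ on $A\times B$ and
\begin{equation}\label{eq:sizes}
|A|,|B|\ge n/10,\qquad|A|+|B|\ge10n/11 .
\end{equation}
\end{lemma}
\begin{proof}
While points remain, pick one and consider the balls around it within the remaining points. Take the least $k\ge0$ such that the ball of radius $(k+1)\Delta$ has at most $1.1$ times as many points as the ball of radius $k\Delta$. Call the smaller ball a cluster and remove the larger one. The clusters cover at least $10n/11$ points, and distinct clusters are at distance at least $\Delta$.

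Since $1.1^k\le n$, we have $k\Delta\le1/6$. A ball of radius $1/6$ with $b$ points satisfies $n/3\le b/6+n-b$, so each cluster has at most $4n/5$ points. Put clusters into $A$ by decreasing size until $|A|\ge n/10$, and put the others into $B$. Then $|A|\le4n/5$ and $|B|\ge10n/11-4n/5\ge n/10$.
\end{proof}

The selection procedure starts from the metric $\delta_1$ that equals one on all distinct pairs. For $k=1,\dots,k_{\max}=\lceil2n^2/\Delta^2\rceil+1$, it performs the following steps.
\begin{enumerate}
\item Compute $(A^k,B^k)$ from $\delta_k$ by Lemma~\ref{lem:round}.
\item Compute $\hat\varrho_k$ and $\widehat W_k$ for this pair by Proposition~\ref{prop:estimate}. Put $\hat w_k=\widehat W_k/|\widehat W_k|$, or $\hat w_k=0$ if $\widehat W_k=0$.
\item Let $\delta_{k+1}$ be the Euclidean projection of $\delta_k-\frac\Delta2\hat w_k$ onto $\Pc$.
\end{enumerate}
It returns the pair with the smallest $\hat\varrho_k$.

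\begin{theorem}\label{th:select}
The procedure has cost $e^{C\Lambda}$. Its output $(A,B)$ satisfies \eqref{eq:sizes} and, for every $h\in\Mc_r(V)$,
\[
\E\,\varrho_\tau(A,B)\le\big(n^2\|f-h\|^2+\eta\big)/50 .
\]
\end{theorem}
\begin{proof}
Take $\alpha$ from Lemma~\ref{lem:tree} and put $\varrho_0=(n^2\|f-h\|^2+\eta)/100$. With probability at least $1-k_{\max}e^{-\Lambda/2}$, all estimation errors are at most $e^{-\Lambda/2}$. Work on this event, and suppose that $\varrho_\tau(A^k,B^k)\ge\varrho_0$ for every $k$.

Proposition~\ref{prop:W} gives $\langle\hat w_k,\delta_\alpha\rangle\le C\ell^{-3/2}\le\Delta/2$. On the other hand, $\hat w_k$ is a probability on $A^k\times B^k$, so $\langle\hat w_k,\delta_k\rangle\ge\Delta$ and $\|\hat w_k\|_2\le1$. Therefore
\[
\|\delta_{k+1}-\delta_\alpha\|_2^2\le\|\delta_k-\delta_\alpha\|_2^2-\Delta\langle\hat w_k,\delta_k-\delta_\alpha\rangle+\Delta^2/4\le\|\delta_k-\delta_\alpha\|_2^2-\Delta^2/4 .
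\]
This cannot hold for all $k\le k_{\max}$, because $\|\delta_1-\delta_\alpha\|_2^2\le n^2/2$.

Hence some visited pair has $\varrho_\tau<\varrho_0$, and the returned pair has $\varrho_\tau\le\varrho_0+2e^{-\Lambda/2}$. Outside the event we use $\varrho_\tau\le1$. Finally, $(k_{\max}+2)e^{-\Lambda/2}\le\eta/100$.
\end{proof}

\section{Oracle inequality over all trees}\label{sec:oracle}

\subsection{Assembling predictors of restrictions}

Let $V=A\cup S\cup B$ be a partition, with points written $(x,z,y)$. Suppose that we have two randomized procedures with values in $[-1,1]$. Given $y$, the first returns a predictor $g$ of $f(\cdot,\cdot,y)$. Given $x$, the second returns a predictor $g'$ of $f(x,\cdot,\cdot)$. Let $R_1$ and $R_2$ be their expected squared $L^2$ errors for uniformly random inputs.

Let $p=\lceil\tau^{-8}\rceil$. Draw independent uniform points $Y_1,\dots,Y_p\in\X_B$ and $X_1,\dots,X_p\in\X_A$. Run the procedures independently on these points to obtain $g_1,\dots,g_p$ and $g'_1,\dots,g'_p$. With $\phi_z(x)=p^{-1/2}(g_j(x,z))_{j\le p}$, define
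\begin{equation}\label{eq:glue}
\hat f(x,z,y)=\phi_z(x)^T\Big(\frac1p\sum_{i}\phi_z(X_i)\phi_z(X_i)^T+\tau^2I\Big)^{-1}\frac1p\sum_{i}\phi_z(X_i)\,g'_i(z,y),
\end{equation}
clipped to $[-1,1]$. For each $z$, this is a regularized cross approximation \cite{OT}, or equivalently a ridge regression on random features \cite{RR}. The errors of the two procedures are not amplified.

\begin{proposition}\label{prop:glue}
$\E\|\hat f-f\|^2\le R_1+R_2+\varrho_\tau(A,B)+C\tau$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:glue}. \end{proof}

\subsection{The recursive estimator}

If $|V|=1$, the estimator evaluates $f$ at both points. Otherwise it selects $(A,B)$ by Theorem~\ref{th:select} and returns \eqref{eq:glue}. The two procedures are the estimator itself, applied to restrictions of $f$ with the same parameters $\ell,\Lambda,\tau$.

\begin{theorem}\label{th:main}
There is a randomized algorithm with the following property. Given $r,\varepsilon,\sigma$ and noisy evaluations of any $f^\star:\{0,1\}^d\to[-1,1]$, it returns a predictor $\hat f$ such that
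\[
\big(\E\|\hat f-f^\star\|^2\big)^{1/2}\le d\inf_{h\in\Mc_r(\{1,\dots,d\})}\|f^\star-h\|+\varepsilon .
\]
Its cost is at most $\exp\big(C'\log^{25}(2dr(1+\sigma)/\varepsilon)\big)$, where $C'$ is an absolute constant. The predictor can be evaluated at any point within the same cost, without further access to $f^\star$.
\end{theorem}
\begin{proof}
We first consider exact evaluations. We prove by induction on $n=|V|$ that, for all $f:\X_V\to[-1,1]$ and $h\in\Mc_r(V)$,
\begin{equation}\label{eq:induction}
\E\|\hat f-f\|^2\le n^2(\gamma^2+\eta),\qquad\gamma=\|f-h\|.
\end{equation}
The case $n=1$ is clear. For $n\ge2$, condition on $(A,B)$. Restrictions of $h$ remain in $\Mc_r$, and their squared distance to the corresponding restrictions of $f$ has mean $\gamma^2$. The induction hypothesis and \eqref{eq:sizes} give
\[
R_1+R_2\le\big((n-|B|)^2+(n-|A|)^2\big)(\gamma^2+\eta)\le0.85\,n^2(\gamma^2+\eta).
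\]
Adding the bound of Theorem~\ref{th:select} and the term $C\tau$ of Proposition~\ref{prop:glue} proves \eqref{eq:induction}.

The recursion has depth at most $C\log d$, since each call keeps at most nine tenths of the variables. A call makes $2p\le e^{C\Lambda}$ further calls and has its own cost $e^{C\Lambda}$. An evaluation of \eqref{eq:glue} makes at most $p^2+2p$ evaluations at the next level. Both total costs are thus at most $e^{C\Lambda\log d}\le e^{C\ell^{25}}$.

With noise, define $f(x)$ as the mean of $\lceil e^{4\ell}\rceil$ evaluations at $x$, clipped to $[-1,1]$. Compute it when $x$ is first requested, and store it. This is equivalent to drawing the whole function $f$ in advance, and $\E\|f-f^\star\|^2\le\eta$. We apply \eqref{eq:induction} conditionally on $f$. Minkowski's inequality then bounds the error by $d(\|f^\star-h\|+2e^{-\ell})+e^{-\ell}\le d\|f^\star-h\|+\varepsilon$.
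\end{proof}

\section{Consequences for classical model classes}\label{sec:classes}

\subsection{Full and sparse networks of any arity}

The collections of \cite{MN} contain trees of any arity and sparse networks, whose complexity is their number of nonzero parameters.

\begin{corollary}
In Theorem~\ref{th:main}, the infimum may be taken over all tree tensor networks on $\{0,1\}^d$, of any arity, with at most $r$ nonzero parameters.
\end{corollary}
\begin{proof}
Refine the tree into a binary one. Each node is then a leaf or a union of children of an original node. Expanding the tensor at that leaf or node writes the function as a sum of products across the cut, one for each nonzero entry. So the function belongs to $\Mc_r$.
\end{proof}

\subsection{Polynomial features}

Let $\Mc_{r,N}$ be the set of polynomials on $[0,1)^d$ that have degree less than $N$ in each variable and ranks at most $r$ on some binary dimension tree. We use the Lebesgue measure.

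\begin{corollary}
From noisy evaluations of $f^\star:[0,1)^d\to[-1,1]$, one can compute at cost $\exp(\mathrm{polylog}(drN(1+\sigma)/\varepsilon))$ a predictor with
\[
\big(\E\|\hat f-f^\star\|^2\big)^{1/2}\le Cd\log(2dN/\varepsilon)\inf_{h\in\Mc_{r,N}}\|f^\star-h\|+\varepsilon .
\]
\end{corollary}
\begin{proof}
We may assume $\|h\|\le2$, since $0\in\Mc_{r,N}$. Let $P$ be the averaging over dyadic cubes of side $2^{-L}$. A univariate polynomial $v$ of degree less than $N$ satisfies $\|v'\|\le CN^2\|v\|$ \cite{BE}. With Poincar\'e's inequality, this gives $\|h-Ph\|\le CdN^22^{-L}\le\varepsilon/2$ for some $L\le C\log(2dN/\varepsilon)$.

Regard $Ph$ as a function of $dL$ binary digits. Replace each leaf of the tree by the linear tree whose interior nodes are the sets of the last $k$ digits of that variable. These nodes have rank at most $N$, because fixing the leading digits leaves a polynomial of degree less than $N$ in the remainder. Thus $Ph\in\Mc_{\max\{r,N,2\}}$.

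An evaluation at a random point of a cube is a noisy evaluation of $Pf^\star$, with variance at most $\sigma^2+1$. Apply Theorem~\ref{th:main} to $Pf^\star$ with precision $\varepsilon/2$. We conclude with $\|Pf^\star-Ph\|\le\|f^\star-h\|$ and $\|f^\star-Pf^\star\|\le\|f^\star-h\|+\varepsilon/2$.
\end{proof}

\subsection{Decision diagrams and structured circuits}

An ordered binary decision diagram (OBDD) of size $s$ has at most $s$ distinct subfunctions after each prefix of its order. A structured deterministic decomposable circuit (d-DNNF) of size $s$ is a disjoint union of at most $s+1$ rectangles across each node of its variable tree; see \cite{BCMS} and \cite[Theorem~1]{BS}. In both cases the function belongs to $\Mc_{s+1}$.

\begin{corollary}
Let $f:\{0,1\}^d\to\{0,1\}$ differ on a fraction $\mathrm{opt}$ of the inputs from an OBDD or a structured d-DNNF of size $s$, whose order or tree is unknown. From membership queries, one can compute at cost $\exp(\mathrm{polylog}(ds/\varepsilon))$ a classifier whose expected error under the uniform distribution is at most $8d^2\,\mathrm{opt}+\varepsilon$.
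\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} with precision $\sqrt{\varepsilon/8}$ and threshold $\hat f$ at $1/2$. The classification error is at most $4\|\hat f-f\|^2$.
\end{proof}

\section{Practical aspects}\label{sec:practical}

Theorem~\ref{th:main} concerns asymptotic complexity. We have not optimized the exponent $25$, and the algorithm is not practical as stated. Its number of evaluations is also quasi-polynomial, whereas the estimator of \cite{MN} needs only polynomially many samples. The output competes with the best tree but does not identify one. We do not know whether the cost can be made polynomial, or whether the factor $d$ can be replaced by a constant.

\appendix

\section{Proof of Proposition~\ref{prop:pairs}}\label{app:pairs}

Let $n=|A|+|B|\le e^\ell$. The eigenvalues of $\omega$ are at most $K2^{-|A|}$. All blocks of $\omega$ are supported in the row space of $\varphi$. Hence, for any noise $\Nc$ on $A$, the state $\Nc\omega$ is supported in a fixed subspace of dimension at most $2^{|A|}e^{3\Lambda}$, and
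\begin{equation}\label{eq:range}
|A|\log2-\log K\le H(\omega)\le H(\Nc\omega)\le|A|\log2+3\Lambda .
\end{equation}

\subsection{The total weight}

Fix $t$ and put $I_u(\rho)=H(\Nc^u_t\rho)-H(\rho)$. Telescoping over $j$ shows that the contribution of $t$ to $|w_\varphi|$ is $\sum_uI_u(\omega_t)-\sum_uI_u(\Pi_m\omega_t)$. Adding noise one variable at a time and using \eqref{eq:gain}, we get
\begin{gather*}
H(\omega_{2t})-H(\omega_t)\le\sum_uI_u(\omega_t)\le H(\omega_t)-H(\omega),\\
0\le\sum_uI_u(\Pi_m\omega_t)\le H(\Pi_m\omega_t)-H(\Pi_m\omega)\le\log K .
\end{gather*}
The last inequality holds because $\Pi_m\omega$ is a probability on $\X_A\times\X_B$ with density at most $K$. Since $|\Tc|=4\ell$, the upper bound in (i) follows from \eqref{eq:range}. Also,
\[
|w_\varphi|\ge H(\omega_{2^\ell})-H(\omega_{2^{-3\ell}})-4\ell\log K .
\]
At time $2^{-3\ell}$ the random flips have entropy at most one, so $H(\omega_{2^{-3\ell}})\le|A|\log2+1$. The state $\omega_{2^\ell}$ is a mixture in which $\omega_\infty$ has weight at least $1-ne^{-2^\ell}$, and $H(\omega_\infty)=|A|\log2+H_A(\varphi)\le n$. So $H(\omega_{2^\ell})\ge|A|\log2+H_A(\varphi)-1$. This proves (i).

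\subsection{Noise at complex times}

The next lemma is a case of the results of \cite{LP,Kriegler}. We include a direct proof. Here $\|\cdot\|_q$ is the Schatten norm.

\begin{lemma}\label{lem:sector}
Let $1<q<2$, $\re z\ge0$ and $|\im z|\le2\sqrt{q-1}\,\re z$. Then $\|\Nc^u_zY\|_q\le\|Y\|_q$ for every complex matrix $Y$.
\end{lemma}
\begin{proof}
For a singular value decomposition $Y=\sum s_ia_ib_i^*$, let $J(Y)=\sum s_i^{q-1}a_ib_i^*$. The differential of $\|\cdot\|_q^q$ at $Y$ is $q\re\Tr(J(Y)^*\,\cdot\,)$. Put $Y'=\Fc_uY=\sum s_j'a_j'b_j'^*$. As $\Fc_u$ is an involution and $J(Y')=\Fc_uJ(Y)$, the derivative of $t\mapsto\|\Nc^u_{tz}Y\|_q^q$ at $0$ is $-\frac q4\re(z\Gamma)$, where
\[
\Gamma=\Tr\,(J(Y)-J(Y'))^*(Y-Y').
\]
By the semigroup property, it suffices to show that $2\sqrt{q-1}\,|\im\Gamma|\le\re\Gamma$.

Write $(a_i^*a_j')(b_j'^*b_i)=\zeta_{ij}e^{\mathrm i\vartheta_{ij}}$ with $\zeta_{ij}\ge0$. By the Cauchy--Schwarz inequality, the row and column sums of $(\zeta_{ij})$ are at most one. Expanding the trace shows that $\Gamma$ is a nonnegative number plus $\sum\zeta_{ij}\Gamma(s_i,s_j',\vartheta_{ij})$, where
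\[
\Gamma(s,s',\vartheta)=s^q+s'^q-s^{q-1}s'e^{\mathrm i\vartheta}-ss'^{q-1}e^{-\mathrm i\vartheta}.
\]
It is enough to treat one such term. By homogeneity we may take $s=e^y$ and $s'=e^{-y}$. With $b=2-q$,
\[
\tfrac12\Gamma(s,s',\vartheta)=\cosh(qy)-\cosh(by)\cos\vartheta+\mathrm i\sinh(by)\sin\vartheta .
\]
Since $|\sinh(qy)|\ge(q/b)|\sinh(by)|$ and $(q/b)^2\ge4q-3$, we obtain
\[
\cosh(by)\cos\vartheta+2\sqrt{q-1}\,|\sinh(by)\sin\vartheta|\le\big(1+(4q-3)\sinh^2(by)\big)^{1/2}\le\cosh(qy),
\]
which is the required inequality.
\end{proof}

\subsection{The weight separated by a cut}

We first make all states invertible. Replace the rank-one state $\varphi\otimes\varphi$ by
\[
\rho=(1-e^{-4\ell})\,\varphi\otimes\varphi+e^{-4\ell}2^{-n}I,
\]
and let $\bar\omega$ be the corresponding replacement of $\omega$. Each entropy in \eqref{eq:w}, as well as $H_\alpha(\varphi)$, changes by at most $Ce^{-3\ell}$. Since $w_\varphi(\partial\alpha)$ involves at most $32\ell n^2$ entropies, it changes by at most one. Moreover, $H(\rho_\alpha)\le\kappa+1$.

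Fix $t\in\Tc$, and let $U=A\cap\alpha$ and $J=\{j:v_j\notin\alpha\}$. We bound the contribution of $t$ to the weight of $U\times(B\setminus\alpha)$. The pairs in $(A\setminus\alpha)\times(B\cap\alpha)$ are treated in the same way, with the complement of $\alpha$ in place of $\alpha$. We vary the noise on $U$ only, and set
\[
\omega(s)=\Nc^U_{t(1-s)}\Nc^{A\setminus U}_t\bar\omega,\qquad\Phi(s)=\sum_{j\in J}c_j(\omega(s))\quad(0\le s\le1).
\]

\medskip\noindent\emph{Step 1: $\Phi$ varies little.} We claim that
\begin{equation}\label{eq:Phi}
\Phi(0)\le\Phi(s)\le\Phi(0)+2\kappa+2 .
\end{equation}
The first inequality follows from \eqref{eq:gain}. For the second, let $\Psi_j$ be the product of the maps $\Nc^u_t(I+\mathcal Z_u)/2$ for $u\in A\setminus U$ and of the maps $\Ec_i$ for $i\in J$, $i\le j$. It acts outside $\alpha$. Let $\Omega$ be the Pauli channel that replaces the variables of $\alpha$ by the normalized identity.

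The state $\Pi_{j-1}\omega(s)$ is obtained from $\Psi_{j-1}\rho$ by a Pauli channel on $\alpha$, and its image by $\Omega$ is $\Omega\Psi_{j-1}\rho$. So for $j\in J$, \eqref{eq:gain} gives
\[
c_j(\omega(s))\le H(\Psi_j\rho)-H(\Psi_{j-1}\rho),\qquad c_j(\omega(0))\ge H(\Omega\Psi_j\rho)-H(\Omega\Psi_{j-1}\rho).
\]
Since $\Psi_j=\Psi_{j-1}$ for $j\notin J$, both sums over $J$ telescope:
\[
\Phi(s)-\Phi(0)\le\big[H(\Psi_m\rho)-H(\Omega\Psi_m\rho)\big]-\big[H(\Psi_0\rho)-H(\Omega\Psi_0\rho)\big].
\]
Each $\Psi_j\rho$ has marginal $\rho_\alpha$ on $\alpha$. By the third standard fact of Section~\ref{sec:entropy}, each bracket is within $H(\rho_\alpha)$ of $-|\alpha|\log2$. This proves \eqref{eq:Phi}.

\medskip\noindent\emph{Step 2: linearization.} Let
\[
G=\sum_{j\in J}\big(\log\Pi_{j-1}\omega(0)-\log\Pi_j\omega(0)\big),\qquad g(s)=\Tr G\omega(s).
\]
All these states have eigenvalues at least $e^{-4\ell}2^{-n}$, so $\|G\|_\infty\le2n(n+4\ell)\le e^{3\ell}$. The map $\Pi_j$ averages over a group of conjugations, and therefore fixes $\log\Pi_j\omega(0)$. For any state $\rho'$, the numbers $D_j=D(\Pi_j\rho'\|\Pi_j\omega(0))$ are nonincreasing in $j$, and
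\begin{equation}\label{eq:lin}
\sum_{j\in J}c_j(\rho')-\Tr G\rho'=\sum_{j\in J}(D_{j-1}-D_j)\in\big[0,\,D(\rho'\|\omega(0))\big].
\end{equation}
In particular $g(0)=\Phi(0)$. Taking $\rho'=\Nc^u_t\omega(0)$, we bound the weight of interest by
\begin{equation}\label{eq:deriv}
\sum_{u\in U}\sum_{j\in J}\big[c_j(\omega(0))-c_j(\Nc^u_t\omega(0))\big]\le\sum_{u\in U}\Tr G(I-\Nc^u_t)\omega(0)=\frac{1-e^{-t}}t\,g'(0).
\end{equation}

Next we take $\rho'=\omega(s)$. The function $F(a)=H(\Nc^U_a\Nc_t^{A\setminus U}\bar\omega)$ is nondecreasing and concave by \eqref{eq:gain}, and $F(t)-F(0)\le4\Lambda+1$ by \eqref{eq:range}. As $\omega(0)=(\Nc^U_{ts/2})^2\omega(s)$, Lemma~\ref{lem:pauli} gives
\[
D(\omega(s)\|\omega(0))\le F(t-ts/2)-F(t-ts)\le s(4\Lambda+1).
\]
Together with \eqref{eq:Phi} and \eqref{eq:lin}, this yields
\begin{equation}\label{eq:twosided}
-s(4\Lambda+1)\le g(s)-g(0)\le2\kappa+2\qquad(0\le s\le1).
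\end{equation}

\medskip\noindent\emph{Step 3: analyticity.} The function $g$ is entire. Let $q=1+1/(4\Lambda)$ and $\theta=1/(8\sqrt\Lambda)$. For complex $|s|\le2\theta$, the time $z=t(1-s)$ satisfies the condition of Lemma~\ref{lem:sector}. We use H\"older's inequality on the subspace introduced before \eqref{eq:range}, then Lemma~\ref{lem:sector} for each variable, and finally $\|\omega\|_q\le\|\omega\|_\infty^{1-1/q}$:
\[
\|\Nc^U_z\Nc^{A\setminus U}_t\omega\|_1\le\big(2^{|A|}e^{3\Lambda}\big)^{1-1/q}\|\omega\|_q\le\big(Ke^{3\Lambda}\big)^{1-1/q}\le e .
\]
The noise fixes the identity, so $|g(s)|\le4e^{3\ell}$ for $|s|\le2\theta$.

Let $P$ be the Taylor polynomial of $g-g(0)$ at $0$ of degree $k=6\ell$. By Cauchy's estimates, its error on $[0,\theta]$ is at most $4e^{3\ell}2^{-k}\le1$. By \eqref{eq:twosided}, we have $P\le5\kappa$ and $|P|\le5\sqrt\Lambda$ on $[0,\theta]$.

Markov's inequality \cite{BE} states that $\max|Q'|\le(2k^2/\theta)\max|Q|$ on $[0,\theta]$ for every polynomial $Q$ of degree at most $k$. Applying it twice gives $|P''|\le20k^4\theta^{-2}\sqrt\Lambda$. Since $P(0)=0$ and $P'(0)=g'(0)$,
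\[
s\,g'(0)\le5\kappa+10k^4\theta^{-2}\sqrt\Lambda\,s^2\qquad(0<s\le\theta).
\]
The choice $s=\theta k^{-2}\kappa^{1/2}\Lambda^{-1/4}$ gives $g'(0)\le C\ell^2\sqrt\kappa\,\Lambda^{3/4}$. We insert this into \eqref{eq:deriv} and sum over the $4\ell$ values of $t$. This proves (ii).\qed

\section{Proof of Proposition~\ref{prop:filter}}\label{app:filter}

We use the following consequence of the spectral theorem \cite{Bhatia}: an $L$-Lipschitz real function, applied to symmetric matrices, is $L$-Lipschitz for the Hilbert--Schmidt norm. The odd function $s\mapsto s\chi(s^2)$ is $2$-Lipschitz. We apply it to the symmetric matrices with off-diagonal blocks $M,M^T$ and $N,N^T$. With $\gamma=\|M-N\|$ and $\mu=\|M^\chi\|^2$, this gives
\begin{equation}\label{eq:lip}
\|M^\chi-N^\chi\|\le2\gamma .
\end{equation}
By \eqref{eq:good}, $\|N\|^2\le2+2\gamma^2\le C\ell^3$. We now give two approximations of $N^\chi$ of small $\alpha$-rank. We may assume $N\ne0$, since otherwise both can be taken to be zero.

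\medskip\noindent\emph{A coarse approximation of very small rank.} Write $N/\|N\|=\sum_k\sqrt{\nu_k}\,a_k\otimes b_k$ for the singular value decomposition across $A$. Let $\rho_A,\rho',\rho''$ be the marginals of the state $N/\|N\|$ on $A$, $A\cap\alpha$ and $A\setminus\alpha$. Let $(p_i',e_i')$ and $(p_j'',e_j'')$ be the eigenpairs of $\rho'$ and $\rho''$. The squared coefficients of $N/\|N\|$ in the orthonormal system $e_i'\otimes e_j''\otimes b_k$ form a probability
\[
\pi(i,j,k)=\nu_k\langle a_k,e_i'\otimes e_j''\rangle^2 .
\]
Under $\pi$, the ratio $Z=\nu_k/(p_i'p_j'')$ satisfies
\[
\E Z^{-1}\le1,\qquad\E Z^{1/2}=\Tr\rho_A^{3/2}(\rho'\otimes\rho'')^{-1/2}\le r .
\]
The first bound is immediate. For the second, we use Petz's theorem \cite{Petz}: $\Tr\rho_1^{3/2}\rho_2^{-1/2}$ does not increase under a partial trace when the support of $\rho_1$ is contained in that of $\rho_2$. Take for $\rho_1$ the rank-one state $N/\|N\|$, and for $\rho_2$ the product of its marginals on $\alpha$ and on the complement. The singular value decomposition across $\alpha$ shows that the trace then equals $\rank_\alpha(N)$. Tracing out $B$ gives the bound. It follows that
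\[
\pi(|\log Z|>16\ell)\le e^{-16\ell}+re^{-8\ell}\le\eta^3 .
\]

The tensor $N^\chi$ is obtained from $N$ by multiplying each coefficient by $\chi(\|N\|^2\nu_k)$. Let $N'$ be obtained by multiplying it instead by $\chi(\|N\|^2\tilde p_ip_j'')$, where $\tilde p_i$ is $p_i'$ rounded down to a power of $e$. At most $4\Lambda+1$ values of $\tilde p_i$ give a nonzero multiplier. For each of them, the multiplier is the product of an operator on $A\cap\alpha$ and an operator on $A\setminus\alpha$. Therefore
\[
\rank_\alpha(N')\le r_1:=(4\Lambda+1)r .
\]
The function $\log(\chi+e^{-3\ell})$ is $\beta$-Lipschitz in $\log\lambda$. When $|\log Z|\le16\ell$, the two multipliers thus differ by at most $C\ell^2\Lambda^{-1}(\chi(\|N\|^2\nu_k)+e^{-3\ell})$. Otherwise they differ by at most one. Hence
\[
\|N^\chi-N'\|^2\le C\ell^4\Lambda^{-2}\|N^\chi\|^2+C\eta^3\|N\|^2 .
\]
With \eqref{eq:lip} and \eqref{eq:good}, we obtain
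\begin{equation}\label{eq:tail1}
\|M^\chi-N'\|^2\le C\mu\,(\ell^4\Lambda^{-2}+\ell^3/n).
\end{equation}

\medskip\noindent\emph{A fine approximation of moderate rank.} Let $\|\cdot\|_*$ be the nuclear norm across $\alpha$, so that $\|N\|_*\le\sqrt r\|N\|$. Contracting the variables of $B$ with a unit vector $b$ does not increase this norm. Indeed, for a product across $\alpha$, the contraction is a matrix product $P_1bP_2^T$, whose nuclear norm is at most $\|P_1\|\,\|b\|\,\|P_2\|$. The same holds for $A$.

With $\lambda_k=\|N\|^2\nu_k$, we deduce that $\|a_k\|_*$ and $\|b_k\|_*$ are at most $\|N\|\sqrt{r/\lambda_k}$. The tensor $N^\chi$ has at most $\|N\|^2e^{3\Lambda}$ terms $\chi(\lambda_k)\sqrt{\lambda_k}\,a_k\otimes b_k$, each with $\lambda_k\ge e^{-3\Lambda}$. Thus
\[
\|N^\chi\|_*\le r\|N\|^4e^{9\Lambda/2}\le e^{5\Lambda}.
\]
Its best approximation $N''$ of $\alpha$-rank $r_2=\lceil e^{12\Lambda}\rceil$ has squared error at most $e^{10\Lambda}/r_2\le\eta^3$. By \eqref{eq:lip} and \eqref{eq:good},
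\begin{equation}\label{eq:tail2}
\|M^\chi-N''\|^2\le C\mu\,\ell^3/n .
\end{equation}

\medskip\noindent\emph{Conclusion.} Split the squared singular values of $M^\chi/\sqrt\mu$ across $\alpha$ into three groups: the first $r_1$, the following ones up to $r_2$, and the rest. There are at most $2^n$ of them in all. By the Eckart--Young theorem, \eqref{eq:tail1} and \eqref{eq:tail2} bound the masses of the last two groups. The entropy is therefore at most
\[
\log3+\log r_1+C(\ell^4\Lambda^{-2}+\ell^3/n)\min\{13\Lambda,n\}+C\ell^3\le C\ell^3 .\qed
\]

\section{Proof of Proposition~\ref{prop:estimate}}\label{app:estimate}

\noindent\emph{Sampling a kernel.} We use a standard argument \cite{KG}. Let $F$ be a function bounded by $b$ on a product of two finite probability spaces. Draw independent samples $X_1,\dots,X_p$ and $Y_1,\dots,Y_p$ from the two factors. Let $F_1$ be the operator with columns $p^{-1/2}F(\cdot,Y_j)$, let $F_2$ be the operator with rows $p^{-1/2}F(X_i,\cdot)$, and let $\hat F=(F(X_i,Y_j)/p)_{i,j}$. Consider
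\begin{equation}\label{eq:three}
F_1F_1^T-FF^T,\qquad\hat F^T\hat F-F_1^TF_1,\qquad\hat F^TF_2-F_1^TF .
\end{equation}
Each is a centered average of $p$ independent operators of Hilbert--Schmidt norm at most $b^2$, conditionally on the $Y_j$ for the last two. So each has expected norm at most $b^2/\sqrt p$. By the Hoffman--Wielandt inequality \cite{Bhatia},
\begin{equation}\label{eq:HW}
\E\Big(\sum_k|\lambda_k(\hat F)-\lambda_k(F)|^2\Big)^{1/2}\le2b^2/\sqrt p .
\end{equation}
Note also that $\rank\hat F\le\rank F$.

\medskip\noindent\emph{The criterion $\varrho_\tau$.} For $|F|\le1$, we have $\sum_k\min\{\lambda_k,\tau\}=\|F\|^2-\sum_k(\lambda_k-\tau)_+$. The last sum has at most $1/\tau$ nonzero terms, for $F$ and for $\hat F$. The mean of the numbers $F(X_i,Y_j)^2$ estimates $\|F\|^2$ with variance at most $2/p$. By \eqref{eq:HW}, the expected error is at most $C(\tau p)^{-1/2}$. We then average over $p$ samples of $z$.

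\medskip\noindent\emph{The filtered tensor.} Let $M=M_{i,z}$, and define $M_1,M_2,\hat M$ as above. The function $\xi(\lambda)=\chi(\lambda)/\lambda$ is bounded by $e^{3\Lambda}$, and both $\chi$ and $\xi$ are $Ce^{6\Lambda}$-Lipschitz. Put
\[
\psi=M_1\,\xi(\hat M^T\hat M)\,\hat M^TM_2 .
\]
We compare $M^\chi=\chi(MM^T)M$ with $\chi(M_1M_1^T)M=M_1\xi(M_1^TM_1)M_1^TM$, and the latter with $\psi$. All of $M,M_1,M_2,\hat M$ have norm at most one. So \eqref{eq:three} and the Lipschitz bound recalled in Appendix~\ref{app:filter} give
\[
\E\|\psi-M^\chi\|\le Ce^{6\Lambda}/\sqrt p .
\]
Both $\psi$ and $M^\chi=M\xi(M^TM)M^TM$ have rank at most $e^{3\Lambda}$, and both are bounded pointwise by $e^{3\Lambda}$. Once $\hat M$ is known, one value of $\psi$ requires $2p$ values of $f$.

\medskip\noindent\emph{The entropies.} Consider a state $\Pi_j\Nc\omega$ occurring in \eqref{eq:w}, where $\Nc$ is a product of noises on $A$. Split $B$ into the variables $B_0,B_1,B_2$ on which $\Pi_j$ has performed zero, one or two steps. Then $B_0$ or $B_2$ is empty. For $\tilde x\in\X_A$ and $y_1\in\X_{B_1}$, define the kernel
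\[
F^\varphi_{\tilde x,y_1}\big((x,y_2),y_0\big)=\varphi(x,y_0,y_1,y_2),
\]
where $x$ is distributed as $\tilde x$ after the noise $\Nc$, and $y_0,y_2$ are uniform. The state $\Pi_j\Nc\omega$ is block diagonal. Its blocks are $2^{-|A|-|B_1|-|B_2|}F^TF$ for these kernels $F$, each repeated $2^{|B_2|}$ times. With $\mathfrak h(\lambda)=-\lambda\log\lambda$, its entropy is therefore
\[
(|A|+|B_1|+|B_2|)\log2+Q(\varphi),\qquad Q(\varphi)=\E_{\tilde x,y_1}\sum_k\mathfrak h\big(\lambda_k(F^\varphi_{\tilde x,y_1})\big).
\]
Moreover, $Q(a\varphi)=a^2Q(\varphi)+\mathfrak h(a^2)$. The additive terms cancel in \eqref{eq:w}. So for any tensor, normalized or not, each weight is a signed sum of $32\ell$ quantities of the form $Q$.

For $\psi$ and for $M^\chi$, each kernel $F$ is bounded by $e^{3\Lambda}$. It has rank at most $e^{3\Lambda}$ if $B_2=\emptyset$, and at most one if $B_0=\emptyset$. On $[0,e^{6\Lambda}]$, we have $|\mathfrak h(\lambda)-\mathfrak h(\lambda')|\le Ce^{4\Lambda}|\lambda-\lambda'|^{1/2}$. Also,
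\[
|\lambda_k(F^\psi)-\lambda_k(F^{M^\chi})|\le2e^{3\Lambda}\|F^\psi-F^{M^\chi}\|,\qquad\E\|F^\psi-F^{M^\chi}\|^2=\|\psi-M^\chi\|^2 .
\]
Hence $|Q(\psi)-Q(M^\chi)|\le e^{C\Lambda}\|\psi-M^\chi\|^{1/2}$.

By \eqref{eq:HW}, fresh samples estimate $\sum_k\mathfrak h(\lambda_k(F^\psi))$ with expected error $e^{C\Lambda}p^{-1/4}$. The outer expectations over $z,\tilde x,y_1$ concern variables bounded by $e^{C\Lambda}$, and we estimate them by averages of $p$ independent repetitions. Summing over $i,u,v$, the total expected error is at most $e^{C\Lambda}p^{-1/4}$, and the cost is polynomial in $n$, $\ell$ and $p$. We take $p=\lceil e^{(4C+8)\Lambda}\rceil$ for this constant $C$, and replace negative weights by zero.\qed

\section{Proof of Proposition~\ref{prop:glue}}\label{app:glue}

Fix $z$, and write $M=f_z$, $M_y=M(\cdot,y)$ and $\phi=\phi_z$. Note that $|\phi(x)|\le1$. Let $G(x,y)$ be the mean of $g(x,z)$ when the first procedure has input $y$. Let $G'(x,y)$ be the mean of $g'(z,y)$ when the second has input $x$. By Jensen's inequality,
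\[
\E_z\|G-M\|^2\le R_1,\qquad\E_z\|G'-M\|^2\le R_2 .
\]

\medskip\noindent\emph{The population regression.} Condition on the $(Y_j,g_j)$. Let $\Sigma=\E_x\phi(x)\phi(x)^T$, and define an operator on $L^2(\X_A)$ by $Pb=\phi^T(\Sigma+\tau^2I)^{-1}\E_x[\phi b]$. It satisfies $0\preceq P\preceq I$ and
\begin{equation}\label{eq:ridge}
\langle b,(I-P)b\rangle=\min_{c\in\R^p}\big\{\|c^T\phi-b\|^2+\tau^2|c|^2\big\}.
\end{equation}
We have $PG'_y-M_y=P(G'_y-M_y)-(I-P)M_y$. The convexity of the square, in an eigenbasis of $P$, gives
\begin{equation}\label{eq:pyth}
\|PG'_y-M_y\|^2\le\|G'_y-M_y\|^2+\langle M_y,(I-P)M_y\rangle .
\end{equation}

Let $Q$ be the projection onto the right singular vectors of $M$ with $\lambda_k>\tau$, and let $k(y,y')$ be its kernel. Since $\|M_y\|\le1$, we have $\E_Yk(y,Y)^2=k(y,y)\le1/\tau$. In \eqref{eq:ridge}, take $b=M_y$ and $c_j=p^{-1/2}k(y,Y_j)$. Then $\E|c|^2\le1/\tau$. The function $c^T\phi$ is an average of $p$ independent terms. It has mean $(GQ)_y$ and variance at most $1/(\tau p)$. Finally,
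\[
\|GQ-M\|^2=\|(G-M)Q\|^2+\|M(I-Q)\|^2\le\|G-M\|^2+\sum_k\min\{\lambda_k(M),\tau\}.
\]
Averaging \eqref{eq:pyth} over $y$, $z$ and the $(Y_j,g_j)$, we get
\[
\E\|PG'_y-M_y\|^2\le R_1+R_2+\varrho_\tau(A,B)+2\tau .
\]

\medskip\noindent\emph{The empirical regression.} Write $PG'_y=\phi^Tc^*$. Then $|c^*|\le1/\tau$ by \eqref{eq:ridge}. Before clipping, \eqref{eq:glue} equals $\phi^T\hat c$, where
\[
\hat c-c^*=(\hat\Sigma+\tau^2I)^{-1}\Big(\frac1p\sum_i\phi(X_i)\big(g'_i(z,y)-\phi(X_i)^Tc^*\big)-\tau^2c^*\Big)
\]
and $\hat\Sigma$ is the empirical version of $\Sigma$. The last factor is a centered average of $p$ independent vectors of norm at most $2/\tau$. Hence $\E|\hat c-c^*|^2\le4\tau^{-6}/p\le4\tau^2$. Since $\|PG'_y-M_y\|\le2$, replacing $c^*$ by $\hat c$ increases the expected squared error by at most $C\tau$. Clipping does not increase it.\qed

\end{document}
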